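\documentclass[oneside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\fix{\mathsf{F}}
\def\orbit{\mathsf{O}}
\def\mertens{\mathcal{M}}
\def\eul{{\rm{e}}}
\def\bigo{{\rm{O}}}
\def\littleo{{\rm{o}}}
\def\heis{\mathsf{H}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ab}{ab}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Orbit-growth for nilpotent groups]{Orbit-growth for expansive
actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the finite orbits of expansive principal algebraic actions of
an arbitrary finitely generated nilpotent group. The dynamical Mertens
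sum is either asymptotic to an integer multiple of~$\log N$, or is equal
to~$N^{\alpha-1}$ up to powers of~$\log N$, where the rational
number~$\alpha\ge2$ is the degree of subgroup growth of a quotient
singled out by the action. The proof applies whenever the periodic
points are counted by a H\"older potential on the space of subgroups.
In that generality, polynomial growth of the Mertens sum characterizes
nilpotent groups, up to finite index, among finitely generated
residually finite groups.
\end{abstract}

\maketitle

Throughout,~$G$ is an infinite, finitely generated, residually finite
group acting on a set~$X$. Given a subgroup~$L$ of finite
index~$[L]=[G:L]$, let~$\fix(L)$ be the number of points fixed by~$L$,
which we suppose to be finite, and let~$[L]\orbit(L)$ be the number of
points whose stabilizer is exactly~$L$. Then
\[
\pi(N)=\sum_{[L]\le N}\orbit(L)
\]
counts the orbits with at most~$N$ points. We deal only with actions
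whose upper growth rate
\[
g=\limsup_{[L]\to\infty}\frac{1}{[L]}\log\fix(L)
\]
is positive and finite. The \emph{Mertens sum} of such an action is
\[
\mertens(N)=\sum_{[L]\le N}\orbit(L)\eul^{-g[L]}.
\]
Write~$a_n(G)$ for the number of subgroups of index~$n$
and~$s_N(G)=\sum_{n\le N}a_n(G)$. The letters~$c,C$ denote positive
constants that may change from line to line.

It is convenient to set
\[
w(L)=\fix(L)\eul^{-g[L]},\qquad W(N)=\sum_{[L]\le N}w(L).
\]
A point whose stabilizer properly contains~$L$ is fixed by one of the
groups~$\langle L,\gamma\rangle$ with~$\gamma\notin L$. There are fewer
than~$[L]$ of these, and each has index at most~$[L]/2$. Hence
\begin{equation}\label{eq:free}
[L]\orbit(L)\eul^{-g[L]}=w(L)+\bigo(\eul^{-g[L]/4}).
\end{equation}
If~$s_N(G)$ is polynomially bounded, this
gives~$\mertens(N)=\sum_{[L]\le N}w(L)/[L]+\bigo(1)$, so estimates
for~$W$ pass to~$\mertens$ by partial summation.

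\begin{example}\label{ex:hyperbolic}
For a single transformation
with~$\fix(n\mathbb Z)=\eul^{hn}+\bigo(\eul^{h'n})$, where~$0<h'<h$,
one has~$\mertens(N)=\log N+\bigo(1)$
and~$\pi(N)\asymp\eul^{hN}/N$. This is the pattern of the theorems of
Parry and Pollicott~\cite{PP} and of Sharp~\cite{Sharp} for hyperbolic
systems.
\end{example}

\begin{example}\label{ex:full}
Du Sautoy and Grunewald~\cite[Th.~1.1]{dSG} proved that an infinite
finitely generated nilpotent group~$Q$ has
\begin{equation}\label{eq:dSG}
s_N(Q)\sim cN^{\alpha(Q)}(\log N)^{\beta(Q)},
\end{equation}
with~$\alpha(Q)\in\mathbb Q$ and~$\beta(Q)\in\mathbb N_0$. The full
shift has~$w(L)=1$ for every~$L$, and Miles and Ward~\cite{MWnil}
deduced from~\eqref{eq:dSG} an asymptotic for its Mertens sum. See
Miles~\cite{Miles} for the associated zeta functions.
\end{example}

\begin{example}\label{ex:plane}
For an expansive~$\mathbb Z^2$-action defined by a polynomial,~$\fix(L)$
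depends on the shape of~$L$, and Lind~\cite{Lind} found that~$g$ may
exceed the topological entropy~$h$. Miles and Ward~\cite{MW} showed
that~$\mertens(N)\asymp\log N$ whenever~$g>h$, and gave examples
with~$g=h$ and~$\mertens(N)\asymp N$.
\end{example}

The paper~\cite{MW} was offered as a first step towards a theory
containing both Example~\ref{ex:hyperbolic} and Example~\ref{ex:full}.
Theorem~\ref{thm:main} below provides one. It holds for every finitely
generated nilpotent group, makes no assumption relating~$g$ to~$h$, and
applies to a class of actions that includes all expansive principal
algebraic actions. Theorem~\ref{thm:converse} shows that, up to finite
index, no other group admits such a theorem. In the polynomial case
Theorem~\ref{thm:main} finds the exact power of~$N$ but not the power
of~$\log N$. The latter depends on finer features of the action, and
can be negative. For~$\mathbb Z^d$ and the Heisenberg group we obtain
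exact asymptotics in all cases. Nothing is claimed about non-expansive
or non-principal algebraic actions.

\section{Actions defined by potentials}

Fix a finite generating set of~$G$, and let~$B_r$ be the ball of
radius~$r$ in the word metric. For~$H,K$ in the set~$\Sub(G)$ of all
subgroups, write~$H\equiv_rK$ if~$H\cap B_r=K\cap B_r$. A
\emph{potential} is a function~$\phi:\Sub(G)\to\mathbb R$ for which
there is some~$\delta>0$ with
\[
\vert\phi(H)-\phi(K)\vert\le C\eul^{-\delta r}
\quad\mbox{whenever }H\equiv_rK.
\]
A subgroup~$H$ is \emph{almost normal} if it has finitely many
conjugates, and then~$\Phi(H)$ denotes the mean of~$\phi$ over these
conjugates. Call an action \emph{H\"older} if there is a potential with
\begin{equation}\label{eq:holder}
\log\fix(L)=[L]\Phi(L)+\bigo(1/[L])
\end{equation}
for all~$L$ of sufficiently large finite index. In this
case~$g=\limsup\Phi(L)$, and we put~$h=\phi(\{1\})$. The actions in
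Examples~\ref{ex:hyperbolic} and~\ref{ex:full} are H\"older, with
constant potential.

Say that a finite-index subgroup~$L$ \emph{approximates~$H$ to
radius~$r$} if~$L$ normalizes~$H$ and~$uLu^{-1}\equiv_ruHu^{-1}$ for
all~$u\in G$. Averaging over the cosets~$uL$ then gives
\begin{equation}\label{eq:approx}
\vert\Phi(L)-\Phi(H)\vert\le C\eul^{-\delta r}.
\end{equation}

\begin{example}\label{ex:principal}
For~$f=\sum f_\gamma\gamma\in\mathbb Z[G]$, the \emph{principal
algebraic action} is the left shift on the compact group
\[
X_f=\Big\{x\in\mathbb T^G\;\Big\vert\;\sum_\gamma f_\gamma x_{u\gamma}=0
\mbox{ for all }u\in G\Big\}.
\]
By Deninger and Schmidt~\cite{DS} it is expansive if and only if~$f$ is
invertible in~$\ell^1(G)$. Their determinant calculation adapts as
follows to show that it is then H\"older.

Let~$R_H$ be the unitary representation of~$G$
on~$\ell^2(H\backslash G)$ by right translation.
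Put~$b=\Vert f\Vert_1^2$ and~$v=1-f^*f/b$. For every~$H$,
\[
0\le R_H(v)\le\theta=1-\frac{1}{b\Vert f^{-1}\Vert_1^{2}}<1.
\]
Define
\[
\phi(H)=\frac12\log b-\frac12\sum_{k\ge1}\frac1k
\sum_{\gamma\in H}(v^k)_\gamma.
\]
The inner sum is the diagonal entry of~$R_H(v)^k$ at the coset~$H$. It
therefore lies in~$[0,\theta^k]$, and it depends only
on~$H\cap B_{Ck}$. So~$\phi$ is a potential. The diagonal entry at~$Hu$
is the same sum taken over~$u^{-1}Hu$, whence
\[
\log\fix(L)=\log\vert\det R_L(f)\vert
=\tfrac12\operatorname{tr}\log R_L(f^*f)=[L]\Phi(L).
\]
Here~$h$ is the logarithm of the Fuglede--Kadison determinant of~$f$,
which for amenable~$G$ is the topological entropy~\cite{DS}.
\end{example}

\begin{example}
Let~$G$ be generated by two non-trivial elements~$s,t$. The hard-core
shift consists of the~$x\in\{0,1\}^G$ with~$x_ux_{us}=x_ux_{ut}=0$ for
all~$u$. Here~$\fix(L)$ counts the independent sets in the Schreier
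graph on~$L\backslash G$, a vertex with a loop being always vacant.

Give the vertices of~$H\backslash G$ independent uniform labels
in~$[0,1]$, and keep those within distance~$r$ of the root~$H$ whose
label is at least that of the root. Let~$p_r\in[\frac12,1]$ be the
proportion of independent sets in this subgraph that omit the root.
Weitz~\cite{Weitz} proved that, for the uniform measure on independent
sets in a graph of degree at most~$5$, conditioning at distance~$r$
from a vertex changes its marginal by at most~$C\eul^{-cr}$.
So~$\phi(H)=\lim_r\mathbb E(-\log p_r)$ is a potential.
Write~$1/\fix(L)$, the probability of the empty set, as a product of
conditional probabilities in the order of the labels. Taking logarithms
and expectations gives~$\log\fix(L)=[L]\Phi(L)$, so this action is also
H\"older.
\end{example}

\section{Nilpotent groups}

In this section~$G$ is nilpotent. We use the following standard
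facts~\cite{Segal} about a finitely generated nilpotent group. The
number of generators needed for a subgroup is bounded. The torsion
elements form a finite normal subgroup, and the quotient by it embeds
in a group~${\rm UT}_n(\mathbb Z)$ of unitriangular matrices. There is
a torsion-free normal subgroup of finite index. The group maps
onto~$\mathbb Z$ if it is infinite, and onto~$\mathbb Z^2$ if its
Hirsch length is at least~$2$.

If~$H$ is almost normal, then its normal core has finite index in~$H$.
Indeed, the subspace spanned by~$H$ in the rational Mal'cev Lie algebra
is invariant under a power of each~${\rm Ad}(\gamma)$, hence under the
unipotent map~${\rm Ad}(\gamma)$ itself, and so the conjugates of~$H$
are commensurable. Put
\[
Q_H=G/\core(H),
\]
and call the Hirsch length of~$Q_H$ the \emph{corank} of~$H$. For a
H\"older action, call~$H$ \emph{extremal} if it is almost normal, has
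infinite index, and satisfies~$\Phi(H)=g$.

\begin{theorem}\label{thm:main}
Consider a H\"older action with~$g>0$ of an infinite finitely generated
nilpotent group~$G$. Then~$g$ is the maximum of~$\Phi$ over the almost
normal subgroups of infinite index, and
\begin{equation}\label{eq:bounded}
\fix(L)\le\big(1+\bigo(1/[L])\big)\eul^{g[L]}.
\end{equation}
Moreover, exactly one of the following holds.

\smallskip\noindent{\rm(a)} Every extremal subgroup has corank one. In
this case the extremal subgroups fall into a finite number~$\kappa$ of
conjugacy classes, and
\[
\mertens(N)=\kappa\log N+\kappa'+\bigo(1/N)
\]
for some~$\kappa'\in\mathbb R$. There is a periodic
function~$b:\mathbb Z\to\mathbb N_0$ with mean~$\kappa$ such that
\[
\pi(N)=\frac{\eul^{gN}}{N}
\bigg(\sum_{j\ge0}b(N-j)\eul^{-gj}+\bigo(1/N)\bigg).
\]

\smallskip\noindent{\rm(b)} Some extremal subgroup has corank at least
two. In this case~$\alpha(Q_H)$ attains a maximum~$\alpha$ over the
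extremal subgroups~$H$. The number~$\alpha$ is rational and at
least~$2$, and for large~$N$
\begin{equation}\label{eq:poly}
N^{\alpha-1}(\log N)^{-C}\le\mertens(N)\le N^{\alpha-1}(\log N)^{C}
\end{equation}
and
\begin{equation}\label{eq:pi}
\exp\big(-(\log N)^C\big)\le\frac{\pi(N)}{\eul^{gN}}
\le N^{\alpha-1}(\log N)^{C}.
\end{equation}
\end{theorem}

If~$g=h$ then the trivial subgroup is extremal. Unless~$G$ is virtually
cyclic, case~(b) then holds with~$\alpha=\alpha(G)$, which is the
exponent of the full shift. The formula for~$g$ extends the one found
by Lind~\cite{Lind} for~$\mathbb Z^d$. Case~(a)
sharpens~\cite[Th.~3]{MW}, and restores a factor~$1/N$ that is missing
from the estimate for~$\pi(N)$ stated there.

\begin{proof}
We compare subgroups of finite and infinite index, in both directions.
Becker, Lubotzky and Thom~\cite[Sec.~8]{BLT} showed that the invariant
random subgroups of a polycyclic group are carried by almost normal
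subgroups, and are limits of finite-index ones.
Lemmas~\ref{lem:close} and~\ref{lem:finite} use the same two ideas. For
counting we need the approximation to have polynomial cost, and to be
available in very many ways.

\begin{lemma}\label{lem:close}
Let~$H$ be almost normal of infinite index, and let~$\overline H$ be
its image in~$Q=Q_H$. For each~$r\ge2$ there is a subgroup~$Q_r\le Q$
of index at most~$r^C$, with~$C$ independent of~$r$, that has the
following property. For each finite-index subgroup~$U\le Q_r$, the
preimage~$L_U\le G$ of~$\overline HU$ approximates~$H$ to radius~$r$
and has index~$[Q:U]/\vert\overline H\vert$. The map~$U\mapsto L_U$ is
injective.
\end{lemma}

\begin{proof}
Let~$T$ be the torsion subgroup of~$Q$, which contains~$\overline H$.
Embed~$Q/T$ in~${\rm UT}_n(\mathbb Z)$, and fix a torsion-free normal
subgroup~$Q^*$ of finite index in~$Q$. The matrices representing~$B_r$
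have entries smaller in modulus than some integer~$q\le r^C$. Let~$Q_r$
consist of the elements of~$Q^*$ whose matrix is congruent to the
identity modulo~$q$. This is a normal subgroup of index at
most~$[Q:Q^*]q^{n^2}$.

Since~$Q_r\cap T=\{1\}$, the groups~$Q_r$ and~$T$ commute.
So~$\overline HU$ is a direct product that normalizes~$\overline H$ and
meets~$Q_r$ in~$U$. This gives the index and the injectivity.
If~$\gamma\in uL_Uu^{-1}\cap B_r$, then its image in~$Q$ is~$tx$
with~$t\in u\overline Hu^{-1}$ and~$x\in Q_r$. The matrix of~$x$ is
that of~$\gamma$, so it is the identity by the choice of~$q$.
Thus~$x\in T\cap Q_r=\{1\}$ and~$\gamma\in uHu^{-1}$.
\end{proof}

The group~$Q_r$ has subgroups of every index. Letting~$r$
and~$[Q_r:U]$ tend to infinity, we see from~\eqref{eq:approx} that
\begin{equation}\label{eq:leg}
\Phi(H)\le g\quad\mbox{for every almost normal $H$ of infinite index.}
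\end{equation}

\begin{lemma}\label{lem:unwind}
There are~$c,\eta>0$ such that every finite-index subgroup~$L$
approximates some almost normal subgroup of infinite index to
radius~$c[L]^\eta$.
\end{lemma}

\begin{proof}
Let~$\ab:G\to\mathbb Z^d$ be the largest torsion-free abelian quotient,
and put~$\Lambda=\ab(L)$. Let~$G=G_1\ge G_2\ge\cdots$ be the lower
central series, and let~$m=[G:LG_2]$, so
that~$m\le C[\mathbb Z^d:\Lambda]$. Commutators of weight~$i$ are
multilinear modulo~$G_{i+1}$, so the image of~$L\cap G_i$
in~$G_i/G_{i+1}$ contains every~$m^i$-th power. The product of the
indices of these images is~$[L]$. Hence~$[L]\le m^C$, and
\[
\lambda=[\mathbb Z^d:\Lambda]^{1/d}\ge c[L]^\eta.
\]
By Hadamard's inequality, the vectors of~$\Lambda$ of length less
than~$\lambda$ do not span~$\mathbb Q^d$. They therefore lie in the
kernel of a non-zero homomorphism~$\chi:\mathbb Z^d\to\mathbb Z$. The
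subgroup~$H=L\cap\ker(\chi\circ\ab)$ is normal in~$L$ and has infinite
index. If~$\gamma\in uLu^{-1}$ has word length at most~$c\lambda$,
with~$c$ small, then~$\ab(\gamma)$ is a vector of~$\Lambda$ of length
less than~$\lambda$. So~$\gamma\in uHu^{-1}$.
\end{proof}

Lemma~\ref{lem:unwind}, \eqref{eq:approx} and~\eqref{eq:leg}
give~$\Phi(L)\le g+C\exp(-c[L]^\eta)$, which proves~\eqref{eq:bounded}.
We next locate the subgroups~$L$ that come close to this bound.

\begin{lemma}\label{lem:finite}
There are a finite non-empty set~$\mathcal E$ of extremal subgroups and
an~$\varepsilon>0$ such that every~$L$ of sufficiently large finite
index with~$\Phi(L)>g-\varepsilon$ contains a member of~$\mathcal E$.
Every extremal subgroup also contains a member of~$\mathcal E$.
\end{lemma}

\begin{proof}
The space~$\Sub(G)\subset\{0,1\}^G$ is compact and countable,
and~$\phi$ is continuous on it. Take any sequence~$(L_j)$
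with~$[L_j]\to\infty$ and~$\Phi(L_j)\to g$. Along a subsequence, the
uniform measures on the conjugates of~$L_j$ converge to a
conjugation-invariant probability measure~$\mu$. This measure is purely
atomic, and its atoms are almost normal, since conjugate subgroups have
equal mass.

Let~$H$ be an atom. As~$H$ is finitely generated, the set of subgroups
containing~$H$ is open and closed. So, far enough along the
subsequence,~$L_j$ contains a conjugate of~$H$. In particular~$H$ has
infinite index. Since
\[
g=\int\phi\,{\rm d}\mu=\sum_H\mu(\{H\})\Phi(H),
\]
every atom is extremal by~\eqref{eq:leg}. Thus extremal subgroups
exist, and for every such sequence~$(L_j)$ some extremal subgroup lies
in infinitely many~$L_j$.

List the extremal subgroups as~$H_1,H_2,\dots$, allowing repetitions.
If the first assertion failed, there would be subgroups~$L_j$
with~$[L_j]>j$ and~$\Phi(L_j)>g-1/j$ that contain none
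of~$H_1,\dots,H_j$. This contradicts the previous paragraph.

Finally, let~$H$ be extremal and let~$r$ be large. By
Lemma~\ref{lem:close} there is an~$L\equiv_rH$ of large index
with~$\Phi(L)>g-\varepsilon$. It contains a member of~$\mathcal E$,
whose generators lie in~$B_r$ and hence in~$H$.
\end{proof}

This proves the formula for~$g$. The last lemma is a quantitative form
of the invariance of~$\alpha(Q)$ under passage to a subgroup of finite
index, which goes back to Grunewald, Segal and Smith~\cite{GSS}.

\begin{lemma}\label{lem:count}
For each finitely generated nilpotent group~$Q$ there is a constant~$C$
such that~$s_N(Q')\ge m^{-C}s_N(Q)$ for all~$N$, all~$m$, and all
subgroups~$Q'\le Q$ of index~$m$.
\end{lemma}

\begin{proof}
Let~$U\le Q$ have finite index and let~$p$ be prime. A subgroup
containing~$U$ with index~$p$ normalizes~$U$, so it is determined by an
element of order~$p$ in~$N_Q(U)/U$. These elements generate a group
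whose lower central factors have exponent dividing~$p$. The number and
the ranks of those factors are bounded in terms of~$Q$. So there are at
most~$p^{k}$ such overgroups, with~$k$ depending only on~$Q$.

Maximal subgroups of nilpotent groups have prime index. By induction
on~$j$, the number of subgroups containing~$U$ with index~$j>1$ is
therefore at most
\[
\sum_{p\mid j}p^k(j/p)^{k+2}\le j^{k+2}.
\]
The map~$L\mapsto L\cap Q'$ sends subgroups of index at most~$N$ in~$Q$
to subgroups of index at most~$N$ in~$Q'$. Since~$[L:L\cap Q']\le m$,
its fibres have at most~$m^{k+3}$ elements.
\end{proof}

\noindent\emph{Case}~(b). If~$H\ge H_0$ then~$Q_H$ is a quotient
of~$Q_{H_0}$. So the maximum~$\alpha$ exists and is attained
in~$\mathcal E$. It is rational by~\eqref{eq:dSG}, and it is at
least~$\alpha(\mathbb Z^2)=2$. By Lemma~\ref{lem:finite}, the subgroups
containing no member of~$\mathcal E$ contribute~$\bigo(1)$ to~$W(N)$.
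So~\eqref{eq:bounded} gives
\[
W(N)\le C\sum_{H\in\mathcal E}s_N(Q_H).
\]
The upper bound in~\eqref{eq:poly} follows by partial summation, and
the one in~\eqref{eq:pi} follows from~$\pi(N)\le\eul^{gN}\mertens(N)$.

For the lower bounds, choose an extremal~$H$
with~$\alpha(Q_H)=\alpha$, and apply Lemma~\ref{lem:close}
with~$r=\lceil\delta^{-1}\log N\rceil$.
Then~$m=[Q:Q_r]\le(\log N)^C$. If~$[L_U]\le N$, then~\eqref{eq:approx}
gives~$[L_U]\,\vert\Phi(L_U)-g\vert\le C$. So~$w(L_U)\ge c$
provided~$[L_U]$ exceeds a fixed bound. By Lemma~\ref{lem:count},
\[
W(N)\ge cs_{N/m}(Q_r)-C\ge cm^{-C}s_{N/m}(Q)-C
\ge N^{\alpha}(\log N)^{-C}.
\]
Since~$\mertens(N)\ge W(N)/N-C$, this completes the proof
of~\eqref{eq:poly}. As~$Q_r$ has subgroups of every index, we may also
choose~$U$ with~$N-m<[L_U]\le N$.
Then~$\orbit(L_U)\ge c\eul^{g(N-m)}/N$ by~\eqref{eq:free}, which gives
the lower bound in~\eqref{eq:pi}.

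\medskip\noindent\emph{Case}~(a). For each~$H_0\in\mathcal E$ there is
a surjection~$\chi:G\to\mathbb Z$ whose kernel~$I$
contains~$\core(H_0)$ with finite index. Let~$\mathcal A$ be the finite
set of subgroups that lie between~$\core(H_0)$ and~$I$ for
some~$H_0\in\mathcal E$. Each~$H\in\mathcal A$ is almost normal of
infinite index, and it determines~$I$, which is the set of elements
having a positive power in~$H$. An extremal subgroup contains
some~$H_0$ and has infinite index, so it lies in the corresponding~$I$.
Hence all extremal subgroups belong to~$\mathcal A$, and~$\kappa$ is
finite.

For~$H\in\mathcal A$ let~$\mathcal L_H$ be the set of finite-index
subgroups~$L$ with~$L\cap I=H$. These sets cover the finite-index
subgroups that contain a member of~$\mathcal E$. Any two of them have
finite intersection, since for distinct~$H,H'\in\mathcal A$ either the
groups~$I$ agree and the sets are disjoint,
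or~$\langle H,H'\rangle$ has finite index.

If~$L\in\mathcal L_H$ has index~$n$, then~$\chi(L)=k\mathbb Z$
with~$n=k[I:H]$. An element on which~$\vert\chi\vert\ge k$ has word
length greater than~$cn$. So~$L$ approximates~$H$ to radius~$cn$. It
follows that~$w(L)=1+\bigo(1/n)$ if~$H$ is extremal,
and~$w(L)=\bigo(\eul^{-cn})$ otherwise.

Such subgroups~$L$ correspond bijectively to the elements of~$N_G(H)/H$
on which~$\chi$ takes the value~$k>0$.
Write~$\chi(N_G(H))=k_H\mathbb Z$ with~$k_H>0$, and put
\[
u_H=[N_G(H)\cap I:H],\qquad v_H=k_H[I:H].
\]
Then~$\mathcal L_H$ has~$u_H$ members of index~$n$ if~$v_H\mid n$, and
none otherwise. Let~$b(n)$ be the sum of~$u_H$ over the extremal~$H$
with~$v_H\mid n$. Since~$v_H/u_H=[G:N_G(H)]$, each conjugacy class
contributes~$1$ to the mean of~$b$, so this mean is~$\kappa$.
By~\eqref{eq:free} and Lemma~\ref{lem:finite},
\[
\sum_{[L]=n}\orbit(L)=\frac{\eul^{gn}}{n}\big(b(n)+\bigo(1/n)\big).
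\]
Both formulas in~(a) follow by summing over~$n\le N$.
\end{proof}

\section{Other groups}

In a nilpotent group, the short elements of a subgroup of large index
always generate a subgroup of infinite index; this is the content of
Lemma~\ref{lem:unwind}. Its failure in soluble groups leads to a
converse.

\begin{theorem}\label{thm:converse}
Let~$G$ be finitely generated and residually finite, but not virtually
nilpotent. Then~$G$ has a H\"older action with~$g>0$ for
which~$\mertens(N)$ is not bounded by any power of~$N$.
\end{theorem}

\begin{proof}
If~$s_N(G)$ is not polynomially bounded, then the full shift will do,
by~\eqref{eq:free}. Otherwise~$G$ is virtually soluble of finite rank,
by the theorem of Lubotzky, Mann and Segal~\cite{LMS}. Being finitely
generated and residually finite, it is then virtually
nilpotent-by-abelian, and it has a finite subnormal series whose
factors are finite, cyclic or quasicyclic (see~\cite[Ch.~5]{LS}).

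Finitely generated virtually nilpotent groups are finitely presented.
By Zorn's lemma there is therefore a quotient~$\overline G=G/K$ that is
not virtually nilpotent, while all its proper quotients are. We begin
with the structure of~$\overline G$; reductions of this kind go back to
Groves~\cite{Groves} (see also~\cite{Breuillard}).

Choose a normal subgroup~$G_0$ of finite index in~$\overline G$ whose
commutator subgroup~$A$ is nilpotent. If~$[A,A]$ were non-trivial, the
Fitting subgroup of~$\overline G/[A,A]$ would be nilpotent of finite
index and would contain~$A/[A,A]$. Its preimage would then be nilpotent
by Hall's criterion~\cite{Hall}, which is impossible. So~$A$ is
abelian. It is also torsion-free. Otherwise, having finite rank, it
would contain a non-trivial finite normal subgroup of~$\overline G$,
and~$\overline G$ would be virtually nilpotent. We write~$A$
additively.

The abelian group~$G_0/A$ acts on~$V=A\otimes\mathbb Q$, which has
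finite dimension~$d$. Decompose~$V=V_0\oplus V_1$, where the characters
of~$G_0/A$ occurring in~$V_0\otimes\mathbb C$ have finite order and
those in~$V_1\otimes\mathbb C$ have infinite order. Both summands
are~$\overline G$-invariant, and~$V_1\ne0$ because~$\overline G$ is not
virtually nilpotent. If~$V_0\neq0$, then~$\overline G/(A\cap V_0)$ is
virtually nilpotent, so a finite-index subgroup acts unipotently
on~$V/V_0\cong V_1$. This is absurd, so~$V=V_1$.

We may therefore choose~$a\in G_0$ with no root of unity among its
eigenvalues on~$V$. By Kronecker's theorem, after replacing~$a$ by a
power, each eigenvalue has absolute value greater than~$2$ at some
place. Hence~$P(a)$ is invertible on~$V$ for every non-zero
polynomial~$P$ with coefficients in~$\{0,\pm1\}$. By the
Cayley--Hamilton theorem~$P(a)A$ then contains~$jA$ for some
integer~$j\ge1$, and so it has finite index in~$A$.

Let~$\Gamma$ be the centralizer of~$a$ in~$G_0$, so
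that~$\Gamma\cap A$ is trivial and~$\Gamma$ is finitely generated
abelian. The group~$G_0$ permutes the~$A$-conjugacy classes in the
coset~$aA$, of which there are~$\vert A/(a-1)A\vert$, and the
stabilizer of the class of~$a$ is~$A\Gamma$. So~$A\Gamma$ has finite
index, and~$A$ is generated as a~$\Gamma$-module by finitely many
non-zero elements~$v_1,\dots,v_s$. In a basis of~$V$ we
have~$A\subset\mathbb Z[1/k]^d$, with~$\Gamma$ acting by matrices
over~$\mathbb Z[1/k]$, for some~$k\ge1$.

There is a finite set~$S\subset K$ such that every finite-index
subgroup of~$G$ containing~$S$ contains~$K$. To see this, take a
subnormal series of~$K$ with finite, cyclic or quasicyclic factors, and
lift generators of the finite and cyclic factors. Quasicyclic groups
have no non-trivial finite quotient, so~$\langle S\rangle$ and~$K$ have
the same image in every finite quotient of~$G$.

For~$H\le G$, let~$\rho(H)$ be the least~$r$ such that~$H\cap B_r$ is
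contained in only finitely many finite-index subgroups of~$G$,
with~$\rho(H)=\infty$ if there is no such~$r$. For a large prime~$q$,
let~$L_q\le G$ be the preimage of~$(qA)\Gamma$, so
that~$[L_q]\le Cq^d$. We claim that there are constants~$c_1,C_1>0$
with
\begin{equation}\label{eq:many}
\rho(uL_qu^{-1})\le C_1\log q\quad
\mbox{for at least $q^{c_1}$ cosets $uL_q$.}
\end{equation}

The group~$A/qA$ has at most~$q^{d^2}$ endomorphisms. By the pigeonhole
principle there is a non-zero polynomial~$P$ of degree~$\bigo(\log q)$,
with coefficients in~$\{0,\pm1\}$, such that~$P(a)A\subset qA$. The
elements~$P(a)v_i$ have word length~$\bigo(\log q)$, by Horner's rule.
Together with fixed generators of~$\Gamma$ they generate the
finite-index subgroup~$(P(a)A)\Gamma$. Lifting these elements to~$G$,
conjugating them by~$u$ and adjoining~$S$, we see
that~$\rho(uL_qu^{-1})=\bigo(\log q)$ whenever~$u$ has word
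length~$\bigo(\log q)$.

Now let~$u$ run over short lifts of the elements~$R(a)v_1$, where~$R$
has coefficients in~$\{0,1\}$ and degree less than~$c\log q$. The
difference of two of these is a non-zero vector. If~$c$ is small, then
after multiplication by a power of~$k$ its coordinates are integers of
modulus less than~$q$. So it does not lie in~$qA$, and the
cosets~$uL_q$ are distinct. This proves~\eqref{eq:many}.

Put~$\delta=c_1/(2C_1)$ and
\[
\phi(H)=1+\tfrac12\eul^{-\delta\rho(H)}.
\]
If~$H\equiv_rH'$, then~$\rho(H)$ and~$\rho(H')$ are either equal or
both greater than~$r$, so~$\phi$ is a potential. Let~$X$ be the
disjoint union, over the conjugacy classes of finite-index
subgroups~$L$, of~$\lceil\eul^{[L]\Phi(L)}/[N_G(L):L]\rceil$ copies
of~$G/L$. The number of points with stabilizer~$L$
is~$\eul^{[L]\Phi(L)}+\bigo([L])$. Since~$1\le\Phi\le\frac32$
and~$s_N(G)$ is polynomially bounded, the proper overgroups of~$L$
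add~$\bigo(\eul^{4[L]/5})$ to~$\fix(L)$. So the action is H\"older. For
each~$r$, only finitely many finite-index subgroups have~$\rho\le r$,
and therefore~$g=1$. Finally,~\eqref{eq:many} gives
\[
\mertens([L_q])\ge\frac{1}{[L_q]}\exp\big(\tfrac12q^{c_1/2}\big),
\]
which is not bounded by any power of~$[L_q]$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:converse} combine to give the
following characterization.

\begin{corollary}\label{cor:char}
An infinite finitely generated residually finite group is virtually
nilpotent if and only if it has a finite-index subgroup all of whose
H\"older actions with~$g>0$ have polynomially bounded Mertens sum.
\end{corollary}

\section{Examples}

We first show that every exponent allowed by Theorem~\ref{thm:main}
occurs, and find exact asymptotics for~$\mathbb Z^d$ and the Heisenberg
group. The remaining examples mark the limits of the theorem among
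expansive principal actions. For~$f=p+q\gamma$ with~$p>\vert q\vert$,
the number~$\fix(L)$ is the product of~$p^\ell-(-q)^\ell$ over the
cycles of~$\gamma$ on~$L\backslash G$, where~$\ell$ is the length of
the cycle.

\begin{example}
Let~$K$ be a normal subgroup of infinite index in a nilpotent
group~$G$, generated by a finite non-empty set~$S$, and
let~$f=\prod_{s\in S}(2+s)$. If~$L\ge K$
then~$\fix(L)=3^{\vert S\vert[L]}$. If not, each coset of~$L$ is moved
by some~$s\in S$. Since~$2^\ell-(-1)^\ell\le3^{2\ell/3}$
for~$\ell\ge2$, we then
have~$\fix(L)\le3^{\vert S\vert[L]-[L]/3}$. Hence
\[
\mertens(N)=\sum_{n\le N}\frac{a_n(G/K)}{n}+\bigo(1).
\]
For~$G=\mathbb Z^2$ and~$f=2+xy^2$ this is~$\log N+\bigo(1)$. The
value~$\frac12\log N$ given in~\cite[Ex.~5]{MW} leaves out the
subgroups of odd index that contain~$(1,2)$.
\end{example}

\begin{example}\label{ex:abelian}
Take any H\"older action of~$\mathbb Z^d$ with~$g>0$. Let~$e$ be the
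largest corank of an extremal subgroup, and let~$\kappa$ be the number
of extremal subgroups of that corank. If~$e\ge2$, then
\[
\mertens(N)\sim\kappa\,\frac{\zeta(2)\cdots\zeta(e)}{e-1}\,N^{e-1}.
\]
To see this, let~$\mathcal A$ be the finite set of subgroups that
contain, with finite index, a member of~$\mathcal E$ of corank~$e$. It
includes all extremal subgroups of corank~$e$. For~$H\in\mathcal A$,
let~$I=\mathbb QH\cap\mathbb Z^d$ and~$t=[I:H]$, and
let~$\mathcal L_H$ be the set of finite-index subgroups~$L$
with~$L\cap I=H$. Only~$\bigo(N^{e-1})$ subgroups of index at most~$N$
contain a given subgroup of corank less than~$e$. Up to this
error,~$W(N)$ is therefore the sum of the contributions of the
sets~$\mathcal L_H$.

Each finite-index subgroup~$\Lambda$
of~$\mathbb Z^d/I\cong\mathbb Z^e$ is the image of~$t^e$ members
of~$\mathcal L_H$, all of index~$t[\mathbb Z^e:\Lambda]$. So the number
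of members of index at most~$N$ is
\[
t^es_{N/t}(\mathbb Z^e)\sim\zeta(2)\cdots\zeta(e)N^e/e.
\]
Let~$r=\lceil2\delta^{-1}\log N\rceil$. Then~$L$ approximates~$H$ to
radius~$r$ unless~$\Lambda$ contains a non-zero vector from the image
of~$B_r$. If such a vector is~$k$ times a primitive one, it lies in at
most~$s_N(\mathbb Z^{e-1}\times\mathbb Z/k\mathbb Z)
\le k^es_N(\mathbb Z^{e-1})$ of the relevant~$\Lambda$. So,
with~$\bigo(N^{e-1}(\log N)^C)$ exceptions,
\[
\log w(L)=[L](\Phi(H)-g)+\bigo(1/[L]).
\]
By~\eqref{eq:bounded} the exceptions are negligible.
Thus~$W(N)\sim\kappa\zeta(2)\cdots\zeta(e)N^e/e$, and the claim
follows.
\end{example}

\begin{example}\label{ex:heisenberg}
Let~$\heis$ be the Heisenberg group, that is,~$\mathbb Z^3$ with the
product
\[
(i,j,k)(i',j',k')=(i+i',j+j',k+k'+ij'),
\]
and let~$z=(0,0,1)$. Take any H\"older action of~$\heis$ with~$g>0$,
and let~$E$ be the set of~$m\ge1$ for which~$\langle z^m\rangle$ is
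extremal. Then
\[
\mertens(N)\sim
\begin{cases}
\dfrac{\zeta(2)^2}{2\zeta(3)}\,N\log N&\mbox{if }g=h;\\[3mm]
\displaystyle N\sum_{m\in E}\frac1m\sum_{j\ge1}\frac{\gcd(j,m)}{j^2}
&\mbox{if }g>h\mbox{ and }E\ne\emptyset;\\[5mm]
\kappa\log N&\mbox{otherwise.}
\end{cases}
\]

A finite-index subgroup~$L$ has an image~$\Lambda\le\mathbb Z^2$, of
index~$n$ say, and meets the centre in~$\langle z^m\rangle$ for
some~$m\mid n$. Each such pair~$(\Lambda,m)$ arises from~$m^2$
subgroups, all of index~$mn$. The number of subgroups with given~$m$
and index at most~$N$ is thus
\[
A_m(N)=m^2\sum_{k\le N/m^2}\sigma(mk),
\]
where~$\sigma$ is the sum-of-divisors function. This is at
most~$C\sigma(m)m^{-2}N^2$. Writing~$\sigma(n)/n=\sum_{j\mid n}1/j$
shows that, for fixed~$m$,
\[
A_m(N)\sim\frac{N^2}{2m}\sum_{j\ge1}\frac{\gcd(j,m)}{j^2}.
\]

Take~$r$ as in Example~\ref{ex:abelian}. A vector that is~$k$ times a
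primitive one lies in at most~$k^2$ lattices~$\Lambda$ of each index.
So it lies in the image of at most~$k^2N^{3/2}$ subgroups~$L$ of index
at most~$N$. Hence all but~$\bigo(N^{3/2}(\log N)^C)$ of these
subgroups approximate their own~$\langle z^m\rangle$ to radius~$r$.

Suppose that~$g>h$. Since~$\Phi(\langle z^m\rangle)\to h$
as~$m\to\infty$, the set~$E$ is finite and
\[
W(N)=(1+\littleo(1))\sum_{m\in E}A_m(N)
+\bigo\big(N^{3/2}(\log N)^C\big).
\]
This gives the second case. If~$E$ is empty it rules
out~\eqref{eq:poly}, and so gives the third.

Suppose that~$g=h$. Central elements~$z^j\in B_r$
have~$\vert j\vert\le Cr^2$, and only~$\bigo(N^2\log\log N)$ subgroups
of index at most~$N$ have~$m\le Cr^2$. Apart from these and the earlier
exceptions, every~$L$ approximates~$\{1\}$ to radius~$r$. By~\cite{GSS},
\[
\sum_{n\ge1}\frac{a_n(\heis)}{n^{s}}
=\frac{\zeta(s)\zeta(s-1)\zeta(2s-2)\zeta(2s-3)}{\zeta(3s-3)},
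\]
which has a double pole at~$s=2$ with leading
coefficient~$\zeta(2)^2/2\zeta(3)$. The Tauberian theorem divides this
coefficient by the abscissa~$2$, a factor omitted from the value quoted
in~\cite{dSG}. So
\[
W(N)\sim s_N(\heis)\sim\frac{\zeta(2)^2}{4\zeta(3)}N^2\log N,
\]
which gives the first case.
\end{example}

\begin{example}\label{ex:negative}
For full shifts the power of~$\log N$ is never negative. In contrast,
let~$G=\heis\times\mathbb Z$ and~$f=2-z$. Then~$g=h=\log2$, and we
claim that
\[
\mertens(N)\asymp\frac{N^2}{\log N}.
\]
If~$L\cap\langle z\rangle=\langle z^m\rangle$, then every cycle of~$z$
has length~$m$, so
\begin{equation}\label{eq:central}
w(L)=(1-2^{-m})^{[L]/m}.
\end{equation}
Let the image of~$L$
in~$G/\langle z\rangle=\mathbb Z^2\times\mathbb Z$ have index~$nk$,
where~$n$ is the index of its projection to~$\mathbb Z^2$.
Then~$m\mid n$, and there are~$m^3k^2\sigma(n)$ subgroups with these
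parameters, all of index~$mnk$. The number with given~$m$ and index at
most~$N$ is therefore at most
\[
CN^3\sum_{n\equiv0\ ({\rm mod}\ m)}\frac{\sigma(n)}{n^3}
\le CN^3\frac{\sigma(m)}{m^3}.
\]
For~$m\le\sqrt N$, the term~$n=m$ gives a lower bound of the same
order.

By~\eqref{eq:central}, we have~$w(L)\ge c$ if~$[L]\le N$
and~$m\ge\log_2N$. On the other hand~$w(L)$ is smaller than any power
of~$1/N$ if~$[L]\ge N^{3/4}$ and~$m\le\frac12\log_2N$, and there are
only~$\bigo(N^{9/4})$ subgroups of smaller index.
Since~$\sum_{m\ge y}\sigma(m)m^{-3}\asymp1/y$, we
obtain~$W(N)\asymp N^3/\log N$, as required.
\end{example}

\begin{example}
The lower bound in~\eqref{eq:pi} cannot be replaced by a power of~$N$.
Let~$G$ be the Heisenberg group of Hirsch length~$5$, with
centre~$\langle z\rangle$, and let~$f=2-z$, so that~\eqref{eq:central}
holds again. On the image~$\Lambda\le\mathbb Z^4$ of~$L$ the commutator
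form takes values in~$m\mathbb Z$, and its Pfaffian
is~$\pm[\mathbb Z^4:\Lambda]$. Hence~$m^3$ divides~$[L]$.

Let~$Y$ be large and~$y=\frac12\log_2Y$. Only~$\bigo(Y/y^2)$ integers
in~$[Y,2Y]$ are divisible by~$m^3$ for some~$m\ge y$. So there is a run
of at least~$cy^2$ consecutive integers in this range, ending at~$N$
say, none of which has such a divisor. Every~$L$ with index in the run
has~$w(L)\le\exp(-\sqrt Y/y)$. Therefore
\[
\pi(N)\le\eul^{gN}\exp\big(-c(\log N)^2\big)
\]
for infinitely many~$N$.
\end{example}

\begin{example}
Theorem~\ref{thm:main} fails for virtually nilpotent groups, so the
passage to a subgroup in Corollary~\ref{cor:char} is needed.
Let~$G=\heis\rtimes\langle\tau\rangle$, where~$\tau$ is the
involution~$(i,j,k)\mapsto(-i,-j,k)$, and let~$f=2+\tau$.
Then~$\fix(L)=3^{([L]+\nu)/2}$, where~$\nu$ is the number of cosets
fixed by~$\tau$.

If~$\nu>0$, we may conjugate~$L$ so that it contains~$\tau$. Its cosets
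are then those of~$L\cap\heis$ in~$\heis$. In the notation of
Example~\ref{ex:heisenberg}, the fixed ones lie over the elements of
order at most~$2$ in~$\mathbb Z^2/\Lambda$,
so~$\nu\le4m\le4\sqrt{[L]}$. The subgroup generated by~$\tau$ and
all~$(i,j,k)$ with~$i\equiv k\equiv0$ modulo~$n$ has index~$n^2$
and~$\nu\ge n$. It follows that~$g=h=\frac12\log3$ and
\[
\log\mertens(N)\asymp\sqrt N.
\]
\end{example}

\begin{example}
The action built for soluble groups in Theorem~\ref{thm:converse} is
not algebraic, but the same effect occurs for principal actions.
Let~$G=\mathbb Z[\frac12]\rtimes\langle a\rangle$, with~$a$ acting by
doubling, and let~$f=k+1+ka$ with~$k\ge1$. In any finite transitive
action,~$a^\ell$ has at most~$\ell2^\ell$ fixed points. Indeed, if it
has any, then~$\mathbb Z[\frac12]$ has at most~$\ell$ orbits, and each
orbit contains fewer than~$2^\ell$ of them. Hence~$g=h=\log(k+1)$.

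For odd~$\ell$, let~$L$ be a point stabilizer in the affine action
on~$\mathbb Z/(2^\ell-1)\mathbb Z$. Every cycle of~$a$ has length
dividing~$\ell$, so
\[
\log w(L)\ge\frac{[L]}{2\ell}\left(\frac{k}{k+1}\right)^{\ell}.
\]
Given~$\varepsilon>0$, we may therefore choose~$k$ so
that~$\mertens(N)\ge\exp(N^{1-\varepsilon})$ for all large~$N$.
\end{example}

\end{document}
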